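\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\End}{End}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\PE}{\mathbb{P}(E)}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Lich}{\mathfrak{D}^*\mathfrak{D}}
\newcommand{\oV}{\omega_{\mathcal V}}
\newcommand{\DV}{\Delta_{\mathcal V}}
\newcommand{\DH}{\Delta_{\mathcal H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tom}{\widetilde\omega}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

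\begin{document}

\title{Extremal K\"ahler metrics on projectivised direct sums:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Br\"onnle's theorem that the projectivisation of a direct sum of stable bundles of different slopes, over a cscK manifold with discrete automorphism group, carries extremal, non-csc K\"ahler metrics in adiabatic classes. The metric is found by one contraction mapping, started at the first order approximate solution. The linearised equation is solved, with bounds independent of the adiabatic parameter, by diagonalising the vertical and horizontal Laplacians simultaneously. Approximate solutions of higher order are not needed.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

We recall how extremal metrics in adiabatic classes have been constructed so far, state the theorem, and explain where our proof departs from the earlier ones.

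\subsection{Previous work}

Let $E$ be a holomorphic vector bundle over a compact manifold $(M,\omega_M)$ with a constant scalar curvature K\"ahler (cscK) metric, and let $\pi:\PE\to M$ be the bundle of lines in $E$. The \emph{adiabatic classes} on $\PE$ are
\[
\Omega_k=2\pi c_1(\mathcal O_{\PE}(1))+k\,\pi^*[\omega_M],\qquad k\gg0 .
\]
Hong \cite{Ho} showed that they contain cscK metrics if $E$ is stable and $M$ has discrete automorphism group. Fine \cite{F} proved a result of the same kind for complex surfaces fibred by curves of genus at least two. Br\"onnle \cite{Br} treated direct sums of stable bundles of different slopes, where the metrics obtained are extremal but not cscK. Lu and Seyyedali \cite{LuS} allowed an extremal base, and Dervan and Sektnan \cite{DS} extended all these results to holomorphic submersions with cscK fibres. Ortu and Sektnan \cite{OS} adapted the method to semistable bundles. When $M$ is a curve, other methods reach beyond the adiabatic classes; see Jubert and Yin \cite{JY}.

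The adiabatic constructions just listed follow one plan. The inverse of the linearised operator is bounded by a positive power of $k$. In \cite{Br}, following \cite{F}, this takes a local product model, a patching argument and global eigenvalue estimates. To compensate for the growth of the inverse, one builds by induction approximate solutions of arbitrarily high order, and applies a quantitative implicit function theorem to one of them.

\subsection{The main problem and the method}

We prove the following statement. For $s\geq2$ and pairwise different slopes it is the main theorem of \cite{Br}.

\begin{theorem}\label{thm:main}
Let $(M,\omega_M)$ be a compact connected cscK manifold with discrete holomorphic automorphism group. Let $E=E_1\oplus\dots\oplus E_s$ be a holomorphic vector bundle of rank $r\ge2$ whose summands are slope-stable with respect to $[\omega_M]$. Then for all sufficiently large $k$ the class $\Omega_k$ contains an extremal K\"ahler metric. Its scalar curvature is non-constant if the slopes $\mu(E_i)$ are not all equal.
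\end{theorem}

We look for the metric in the form
\[
\omega=k\sigma+\omega_h+k^{-1}\ddb w .
\]
Here $\sigma$ is a K\"ahler metric on $M$, $\omega_h$ is the fibrewise Fubini--Study form of a Hermitian metric $h$ on $E$, and $w$ is a function on $\PE$. The weights $k,1,k^{-1}$ make all three unknowns enter the scalar curvature at order $k^{-1}$. A second K\"ahler potential is never added: we solve for $\sigma$, $h$ and $w$ directly.

Two choices make this possible. First, we keep the terms in which a derivative along $M$ is accompanied by a factor $k^{-1/2}$, which a formal expansion would postpone to later orders. The linearised equation then consists of two elliptic equations on $M$ and two explicit polynomials in the vertical and horizontal Laplacians of $\PE$. These Laplacians commute, so the polynomials are inverted one eigenvalue at a time. Second, we measure errors in the Sobolev space of one \emph{fixed} metric. The Sobolev and multiplication constants then do not involve $k$, and no volume factors appear. The right inverse turns out to be bounded independently of $k$, so the initial error $O(k^{-1})$ is already small enough. This removes the induction, the local model, the patching and the global eigenvalue estimates. We also need no description of the holomorphic vector fields on $\PE$.

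Several ingredients are borrowed. The three kinds of correction, and the corresponding splitting of functions on $\PE$, are those of \cite{Ho,F,Br}, and the first order term of the scalar curvature for $w=0$ is computed in \cite{Br}. Treating the extremal vector field as an unknown goes back to LeBrun and Simanca \cite{LS} and is also done in \cite{Br}. The commutation of the two Laplacians is due to B\'erard-Bergery and Bourguignon \cite{BB}. Norms that weight derivatives by an adiabatic parameter are familiar from gauge theory, for instance from \cite{DoS}. What we have not found in the literature is their combination into a uniformly invertible problem. No result of the adiabatic papers above is used in the proof.

\section{Preliminaries and background material}

This section fixes conventions and gathers standard facts. Pull-backs by $\pi$ are not written, $n=\dim_{\mathbb C}M$, and $\|\cdot\|_l$ is the norm of the Sobolev space $L^2_l$, always for metrics independent of $k$. Constants $C$ do not depend on $k$.

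\subsection{Background on extremal K\"ahler metrics}

For a K\"ahler form $\omega=i\sum g_{j\bar l}\,dz_j\wedge d\bar z_l$ we write $\Lambda_\omega$ for the trace on $(1,1)$-forms, $\rho_\omega=-\ddb\log\det g$ for the Ricci form, and $\Scal(\omega)=\Lambda_\omega\rho_\omega$. The Laplacian is $-\Lambda_\omega\ddb=\frac12d^*d$. The metric is \emph{extremal} \cite{Ca} if $i\bar\partial\Scal(\omega)=\iota_Z\omega$ for a holomorphic vector field $Z$.

Since $\omega_M$ is cscK, the derivative of $u\mapsto\Scal(\omega_M+\ddb u)$ at $0$ is $-\Lich$, where $\Lich$ is the Lichnerowicz operator. This is a real, self-adjoint, elliptic operator of order four, and its kernel consists of the functions with holomorphic gradient \cite[Section 4.1]{Sz}. On $M$ these are the constants. Hence the equation
\begin{equation}\label{eq:base}
\Lich u+c=f
\end{equation}
has a unique solution with $\int_Mu\,\omega_M^n=0$ and $c\in\bR$, and $\|u\|_{l+4}+|c|\le C\|f\|_l$.

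\subsection{Preparatory material}\label{sec:prep}

For a Hermitian metric $h$ on $E$ with curvature $F_h$, and a K\"ahler form $\sigma$ on $M$, put $K(h,\sigma)=\Lambda_\sigma(iF_h)$. A stable bundle has only scalar holomorphic endomorphisms \cite[Chapter V]{Ko}, and it has a Hermitian--Einstein metric by the Donaldson--Uhlenbeck--Yau theorem \cite{Do,UY}. Let $h_0$ be the orthogonal sum of such metrics on the $E_i$. Then
\[
K_0:=K(h_0,\omega_M)=\textstyle\sum_i\lambda_i\Id_{E_i},
\]
where $\lambda_i$ is $\mu(E_i)$ times a positive constant independent of $i$.

The torus $\bT=U(1)^s$ acts on $E$ by scaling the summands, and so acts on $\PE$. Let $\ft$ be the real span of the $\Id_{E_i}$, and let $\cB\subset\bigoplus_i\End E_i$ be the real bundle of block diagonal $h_0$-Hermitian endomorphisms. For a small section $a$ of $\cB$ and a small function $u$ on $M$ we set
\begin{equation}\label{eq:hsigma}
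h=h_0\big((1+a)\,\cdot\,,\cdot\big),\qquad \sigma=\omega_M+\ddb u .
\end{equation}

\begin{lemma}\label{lem:bundle}
The derivative of $(a,u)\mapsto K(h,\sigma)$ at $(0,0)$ is $\Delta_Ea+Pu$. Here $\Delta_E=\frac12\nabla^*\nabla$ for the Chern connection $\nabla$ of $h_0$, and $P$ is a second order differential operator with values in $\cB$. For every section $b$ of $\cB$ the equation
\[
\Delta_Ea-\eta=b
\]
has a unique solution with $a\perp\ft$ and $\eta\in\ft$, and $\|a\|_{l+2}+|\eta|\le C\|b\|_l$.
\end{lemma}

\begin{proof}
Varying $\Lambda_\sigma$ gives $Pu=-\langle\ddb u,iF_{h_0}\rangle$. Varying $h$ gives $i\Lambda_{\omega_M}\bar\partial\partial_{h_0}a$. By the K\"ahler identities this is $\frac12\nabla^*\nabla a+\frac12[K_0,a]$, and the commutator vanishes because $a$ is block diagonal. The operator $\Delta_E$ is elliptic and self-adjoint on $\cB$. A section in its kernel is parallel, hence holomorphic, hence scalar on each $E_i$. So the kernel is $\ft$.
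\end{proof}

For an endomorphism $A$ of $E$, or an endomorphism-valued form, put
\[
N(A)([e])=h(Ae,e)/h(e,e).
\]
Use holomorphic coordinates $(z,y)$ on $\PE$, where $z$ are coordinates on $M$ and $e=(1,y)$ in a holomorphic frame of $E$. The form $\omega_h=\ddb\log h(e,e)$ represents $2\pi c_1(\mathcal O_{\PE}(1))$. The Chern connection of $h$ splits $T\PE=\mathcal V\oplus\mathcal H$ into vertical and horizontal parts. Let $\oV$ be the form which is the Fubini--Study metric of $h$ on $\mathcal V$ and has kernel $\mathcal H$, and let $\DV$ be the Laplacian of the fibres. We need the following three facts.

\begin{enumerate}
\item[(a)] At any point of $M$ one can choose the frame so that $h=\Id-\sum F_{j\bar l}z_j\bar z_l+O(|z|^3)$, where $F_h=\sum F_{j\bar l}\,dz_j\wedge d\bar z_l$. Differentiating $\log h(e,e)$ gives
\begin{equation}\label{eq:split}
\omega_h=\oV-N(iF_h).
\end{equation}

\item[(b)] The form $\tom=\oV+k\sigma$ is positive, though in general not closed. The Fubini--Study volume density in the coordinates $y$ is $\det(h)\,h(e,e)^{-r}$, so the volume density of $\tom$ is a constant multiple of $\det(\sigma)\det(h)\,h(e,e)^{-r}$. Applying $-\ddb\log$ shows that the Ricci form of this volume form is
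\begin{equation}\label{eq:ricci}
\rho_\sigma+\tr(iF_h)+r\omega_h .
\end{equation}

\item[(c)] On each fibre the eigenvalues of $\DV$ are $j(j+r-1)$ for $j\ge0$, that is, $0,\,r,\,2r+2,\dots$. The eigenspace for $r$ consists of the functions $N(A)$ with $A$ Hermitian and trace-free \cite[Chapter III]{BGM}. In particular, for every Hermitian $A$,
\begin{equation}\label{eq:eigen}
\DV N(A)=rN(A)-\tr A .
\end{equation}
\end{enumerate}

\section{The equation to first order}

We now write the extremal condition as an equation $\cF_k(x)=0$ and compute $\cF_k$ up to an error of order $k^{-1}$. Throughout, $\eps=k^{-1/2}\le1$.

\subsection{The unknowns}

The unknown is $x=(u,c,a,\eta,w)$. Here $u$ is a real function on $M$, $c\in\bR$, $a$ is a section of $\cB$, $\eta\in\ft$, and $w$ is a real $\bT$-invariant function on $\PE$. With $h$ and $\sigma$ as in \eqref{eq:hsigma}, put
\[
\omega=k\sigma+\omega_h+k^{-1}\ddb w\in\Omega_k,\qquad \xi=K_0+\eta\in\ft .
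\]
Let $V_\xi$ generate the flow $[e]\mapsto[\exp(t\xi)e]$, and put
\[
H_\xi=N(\xi)+\tfrac1{2k}V_\xi w .
\]
Pulled back to the complement of the zero section in $E$, the form $\omega$ has the $\bT$-invariant local potential $\psi=kp+\log h(e,e)+k^{-1}w$, where $p$ is a local potential for $\sigma$. Invariance gives $V_\xi^{1,0}\psi=\frac12V_\xi\psi=H_\xi$, and so $\iota_{V_\xi^{1,0}}\omega=i\bar\partial H_\xi$. Therefore a smooth K\"ahler form $\omega$ of this shape is extremal as soon as the $\bT$-invariant function
\begin{equation}\label{eq:F}
\cF_k(x):=k\big(\Scal(\omega)-r(r-1)\big)-\Scal(\omega_M)-c+2\big(rH_\xi-\tr\xi\big)
\end{equation}
vanishes.

\subsection{The scalar curvature}

Cover $\PE$ by finitely many coordinate balls $(z,y)$ as in Section \ref{sec:prep}, each relatively compact in a larger one, and fix smooth frames of $\cB$ over them. Let $\partial^{\le j}$ denote the list of all real partial derivatives of order at most $j$. Let $D^{\le j}$ denote the same list with each derivative in a $z$-direction multiplied by $\eps$. Put
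\[
J_0x=(c,\ \eta,\ \partial^{\le2}u,\ \partial^{\le2}a,\ D^{\le2}w),\qquad
J_2x=(c,\ \eta,\ \partial^{\le4}u,\ D^{\le2}\partial^{\le2}a,\ D^{\le4}w).
\]

\begin{definition}\label{def:R}
For $j=0,2$, the symbol $R_j$ denotes any quantity which in each chart has the form $\Psi(\eps,z,y,J_jx)$. Here $\Psi$ is a smooth function, independent of $k$ and $x$, defined for $(z,y)$ near the closed ball and for the other arguments near $0$.
\end{definition}

Every $R_0$ is an $R_2$. By the chain rule, each entry of $D^{\le2}R_0$ is an $R_2$.

In this subsection $N$, $\oV$, $\DV$, $\tom$ and $K=K(h,\sigma)$ are formed from the varying metrics $h$ and $\sigma$. Put $\Delta=-\Lambda_{\tom}\ddb$. Since $\mathcal V$ and $\mathcal H$ are orthogonal for $\tom$,
\begin{equation}\label{eq:Delta}
\Delta=\DV+\eps^2\Delta',\qquad\text{where}\quad \Delta'f=-\Lambda_\sigma(\ddb f)|_{\mathcal H}.
\end{equation}

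\begin{proposition}\label{prop:scal}
If $\eps$ and $J_2x$ are small, then $\omega$ is positive. Moreover $\cF_k(x)$ is an $R_2$, and with $B=K-\xi$,
\begin{equation}\label{eq:expansion}
\begin{split}
\cF_k(x)={}&\big[\Scal(\sigma)-\Scal(\omega_M)-c\big]+\big[\tr B-(r+\Delta)N(B)\big]\\
&-\big[(\Delta^2-r\DV)w\big]+\eps^2R_2 .
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Write $(1,1)$-forms as matrices in the frame $\eps\,\partial/\partial z_j$, $\partial/\partial y_l$. The entries of $\ddb f$ are then constant linear combinations of $D^{\le2}f$. The forms $\omega_h$, $k\sigma$, $kN(iF_h)$, $k\tr(iF_h)$ and $\ddb w$ have entries $R_0$, and $k\rho_\sigma$ has entries $R_2$. By \eqref{eq:split}, $\oV$ and $\tom$ have entries $R_0$ as well. At $\eps=0$, $J_0x=0$ the matrix of $\tom$ is block diagonal, with blocks $\omega_M$ and the Fubini--Study metric of $h_0$. So it is positive nearby, and its inverse has entries $R_0$. In particular $\Delta w$ is an $R_0$ and $\Delta R_0$ is an $R_2$.

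By \eqref{eq:split} again,
\[
\omega=\tom+\eps^2\gamma,\qquad \gamma=-kN(iF_h)+\ddb w ,
\]
and $\gamma$ has entries $R_0$. So $\omega$ is positive, and Taylor's formula gives
\[
\log\frac{\omega^{n+r-1}}{\tom^{n+r-1}}=\eps^2\Lambda_{\tom}\gamma+\eps^4R_0=-\eps^2\big(N(K)+\Delta w\big)+\eps^4R_0 .
\]
Together with \eqref{eq:ricci} and \eqref{eq:split}, this yields $\rho_\omega=r\oV+\eps^2\theta+\eps^4R_2$, where
\[
\theta=k\big(\rho_\sigma+\tr(iF_h)-rN(iF_h)\big)+\ddb\big(N(K)+\Delta w\big)
\]
has entries $R_2$. We take the trace using $\Lambda_\omega=\Lambda_{\tom}-\eps^2\langle\gamma,\cdot\,\rangle_{\tom}+\eps^4R_0$. We have $\Lambda_{\tom}\oV=r-1$, and $\langle\gamma,\oV\rangle_{\tom}$ is the trace of $\gamma$ on the fibres, namely $-\DV w$. Hence
\begin{align*}
k\big(\Scal(\omega)-r(r-1)\big)&=\Lambda_{\tom}\theta+r\DV w+\eps^2R_2\\
&=\Scal(\sigma)+\tr K-(r+\Delta)N(K)-(\Delta^2-r\DV)w+\eps^2R_2 .
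\end{align*}

It remains to substitute $K=B+\xi$. The function $N(\xi)$ contains no derivative of $a$, so $\Delta'N(\xi)$ is an $R_0$. By \eqref{eq:Delta} and \eqref{eq:eigen},
\[
\tr\xi-(r+\Delta)N(\xi)=-2\big(rN(\xi)-\tr\xi\big)+\eps^2R_0=-2\big(rH_\xi-\tr\xi\big)+\eps^2R_0 .
\]
This cancels the last term of \eqref{eq:F} up to $\eps^2R_0$, and \eqref{eq:expansion} follows. Each term of \eqref{eq:expansion} is an $R_2$, because $N(B)$ and $\Delta w$ are $R_0$.
\end{proof}

\section{Analytic aspects}

We invert a model for the linearisation of \eqref{eq:expansion} and then solve $\cF_k(x)=0$. Fix an integer $m>n+r-1$, so that $L^2_m$ is a Banach algebra contained in $C^{0,1/2}$. We take $u,a,w$ of class $L^2_{m+4}$ and use the norm
\[
\|x\|_\eps=\sum_{\text{charts}}\|J_2x\|_{L^2_m}.
\]
From now on $N$, $\oV$, $\mathcal H$ and $\DV$ refer to $h_0$, unless stated otherwise.

\subsection{The vertical and horizontal Laplacians}

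Give $\PE$ the fixed Riemannian metric defined by $\oV+\omega_M$. Let $d_{\mathcal H}$ be the horizontal part of $d$ on functions and put $\DH=\frac12d_{\mathcal H}^*d_{\mathcal H}$. Then $\DV+\DH=\frac12d^*d$.

The operators $\DV$ and $\DH$ commute \cite{BB}, for the following reason. Parallel transport is an isometry between fibres. So horizontal lifts of vector fields on $M$ commute with $\DV$, and they have the same divergence as their projections. Functions on $M$ also commute with $\DV$. Finally, $\DH=-\frac12\sum_j\big(\tilde e_j^{\,2}+(\operatorname{div}e_j)\tilde e_j\big)$, where $\tilde e_j$ are the lifts of a local orthonormal frame $e_j$ on $M$.

Diagonalising $\DV$ on each eigenspace of $\frac12d^*d$, we obtain an orthonormal basis of $L^2(\PE)$ of smooth joint eigenfunctions of $\DV$ and $\DH$. By fact (c), their eigenvalues $(\alpha,\beta)$ satisfy
\[
\alpha=0,\quad\alpha=r\quad\text{or}\quad\alpha\ge2r+2,\qquad\text{and}\qquad\beta\ge0 .
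\]
Both operators commute with $\bT$. As Sobolev norms on $\PE$ we take $\|f\|_l=\|(1+\DV+\DH)^{l/2}f\|_{L^2}$, so that functions of $\DV$ and $\DH$ are estimated by comparing eigenvalues. Put
\[
\Delta_\eps=\DV+\eps^2\DH .
\]

\begin{lemma}\label{lem:elliptic}
In each chart, $\|D^{\le4}w\|_{L^2_m}\le C\|(1+\Delta_\eps)^2w\|_m$.
\end{lemma}

\begin{proof}
Let $Q$ be a differential operator of order $q$ on $\PE$ that differentiates only along the fibres. We claim that $\|Qw\|_l\le C\|(1+\DV)^{q/2}w\|_l$ for every integer $l\ge0$. In a smooth unitary trivialisation $U\times\mathbb{CP}^{r-1}$ over a small ball $U$, the operator $\DV$ is the Laplacian of the second factor, and it commutes with derivatives along $U$. By the Leibniz rule and the elliptic estimate on $\mathbb{CP}^{r-1}$,
\[
\|Qw\|^2_{L^2_l(U\times\mathbb{CP}^{r-1})}\le C\sum_{|\nu|\le l}\int_U\|\partial_z^\nu w\|^2_{L^2_{l-|\nu|+q}(\mathbb{CP}^{r-1})}\le C\|(1+\DV)^{q/2}w\|_l^2 .
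\]
Finitely many such balls cover $M$, which proves the claim.

An entry of $D^{\le4}w$ has the form $\eps^p\partial_z^p\partial_y^qw$ with $p+q\le4$. Apply the claim with $l=m+p$, and with $Q$ equal to $\partial_y^q$ times a cut-off function which is $1$ on the chart. This gives
\[
\|\eps^p\partial_z^p\partial_y^qw\|_{L^2_m}\le C\eps^p\|(1+\DV)^{q/2}w\|_{m+p}\le C\|(1+\Delta_\eps)^2w\|_m ,
\]
since $\eps^p(1+\alpha+\beta)^{p/2}(1+\alpha)^{q/2}\le(1+\alpha+\eps^2\beta)^2$.
\end{proof}

\subsection{A uniformly bounded right inverse}

Our model for the derivative of $\cF_k$ is
\begin{equation}\label{eq:L}
L_\eps x=-\big[\Lich u+c\big]+\big[\tr b-(r+\Delta_\eps)N(b)\big]-\big[(\Delta_\eps^2-r\DV)w\big],
\end{equation}
where $b=\Delta_Ea+Pu-\eta$. Let $L^2_{m,\bT}$ be the space of real $\bT$-invariant functions of class $L^2_m$ on $\PE$.

\begin{proposition}\label{prop:inverse}
There is a linear map $G_\eps$ on $L^2_{m,\bT}$ such that $L_\eps G_\eps f=f$ and $\|G_\eps f\|_\eps\le C\|f\|_m$.
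\end{proposition}

\begin{proof}
Write $f=f_0+f_1+f_2$ according as $\alpha=0$, $\alpha=r$ or $\alpha\ge2r+2$. Each part is invariant and has norm at most $\|f\|_m$. We match the three parts with the three terms of \eqref{eq:L}.

\emph{The part $f_0$.} This is a function on $M$. By \eqref{eq:base} we can solve $\Lich u+c=-f_0$ with $\|u\|_{m+4}+|c|\le C\|f\|_m$.

\emph{The part $f_1$.} The function $-(2r+\eps^2\DH)^{-1}f_1$ lies in the $r$-eigenspace of $\DV$. By fact (c) it equals $N(b)$ for a unique trace-free Hermitian endomorphism $b$. Invariance under $\bT$ forces $b$ to be block diagonal, so $b$ is a section of $\cB$. By construction,
\[
\tr b-(r+\Delta_\eps)N(b)=-(2r+\eps^2\DH)N(b)=f_1 .
\]
The Sobolev norms of $b$ and $N(b)$ are equivalent, and $\eps^j(1+r+\beta)^{j/2}\le2r+\eps^2\beta$ for $j=0,1,2$. Hence $\eps^j\|b\|_{m+j}\le C\|f\|_m$ for these $j$. Now solve $\Delta_Ea-\eta=b-Pu$ by Lemma \ref{lem:bundle}. Since $\|Pu\|_{m+2}\le C\|f\|_m$, we obtain
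\[
|\eta|\le C\|f\|_m,\qquad \eps^j\|a\|_{m+2+j}\le C\|f\|_m\quad(j=0,1,2).
\]
As $a$ does not depend on $y$, this bounds $D^{\le2}\partial^{\le2}a$ in $L^2_m$.

\emph{The part $f_2$.} If $\alpha\ge2r+2$, then $r\alpha\le\frac12\alpha^2$, and so
\[
(\alpha+\eps^2\beta)^2-r\alpha\ \ge\ \tfrac12(\alpha+\eps^2\beta)^2\ \ge\ \tfrac18(1+\alpha+\eps^2\beta)^2 .
\]
Thus $w=-(\Delta_\eps^2-r\DV)^{-1}f_2$ is well defined and invariant, and $\|(1+\Delta_\eps)^2w\|_m\le8\|f\|_m$. Lemma \ref{lem:elliptic} then bounds $D^{\le4}w$ in $L^2_m$.

The map $G_\eps f=(u,c,a,\eta,w)$ has the required properties.
\end{proof}

\subsection{Estimating the remaining terms}

We use the standard fact that composition with a smooth function is a smooth operation on the Banach algebra $L^2_m$ of a ball, with bounds controlled by finitely many derivatives of that function. This follows from the Moser estimates \cite[Chapter 13, \S3]{Ta}.

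\begin{proposition}\label{prop:nonlinear}
There is $\delta>0$ such that, for $\eps<\delta$, the map $\cF_k$ is smooth from $\{\|x\|_\eps<\delta\}$ to $L^2_{m,\bT}$ and satisfies
\[
\|\cF_k(0)\|_m\le C\eps^2,\qquad
\|\cF_k'(x)\dot x-L_\eps\dot x\|_m\le C\big(\eps+\|x\|_\eps\big)\|\dot x\|_\eps .
\]
\end{proposition}

\begin{proof}
In a chart, any $R_2$ is the linear map $x\mapsto J_2x\in L^2_m$, which has norm at most $1$, followed by composition with $\Psi(\eps,\cdot)$. So on a ball $\|x\|_\eps<\delta$ it is a smooth map to $L^2_m$, bounded together with its first two derivatives uniformly in $\eps<\delta$. By Proposition \ref{prop:scal} this applies to $\cF_k$ and to the $R_2$ in \eqref{eq:expansion}. In particular $\|\cF_k'(x)-\cF_k'(0)\|\le C\|x\|_\eps$, and it remains to examine \eqref{eq:expansion} at $x=0$.

There the quantities $\Scal(\sigma)-\Scal(\omega_M)-c$, $B$ and $w$ all vanish, so $\|\cF_k(0)\|_m\le C\eps^2$. For the same reason, the variations of $N$, $\Delta$ and $\DV$ do not contribute to the derivative at $0$. The derivative of $B$ is $b$, by Lemma \ref{lem:bundle}. So, up to an operator of norm $O(\eps^2)$, the derivative $\cF_k'(0)$ is given by \eqref{eq:L} with $\Delta_\eps$ replaced by the operator $\Delta$ of $(h_0,\omega_M)$.

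For these metrics, $\Delta'$ in \eqref{eq:Delta} has the same principal symbol as $\DH$. Hence $\Delta-\Delta_\eps=\eps\cdot\eps Y$ for a fixed first order operator $Y$. In a chart, $\eps Y$ is a combination of $D^{\le1}$, and $\Delta$ and $\Delta_\eps$ are combinations of $D^{\le2}$, with coefficients bounded in every $C^l$ uniformly in $\eps$. Therefore
\[
\|(\Delta-\Delta_\eps)N(b)\|_m+\|(\Delta^2-\Delta_\eps^2)w\|_m\le C\eps\|x\|_\eps
\]
for all $x$. This gives $\|\cF_k'(0)-L_\eps\|\le C\eps$.
\end{proof}

\subsection{Applying the contraction mapping theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Near $0\in L^2_{m,\bT}$ consider the map $\Phi(f)=f-\cF_k(G_\eps f)$. Its derivative is $\Phi'(f)=\big(L_\eps-\cF_k'(G_\eps f)\big)G_\eps$. By Propositions \ref{prop:inverse} and \ref{prop:nonlinear} there is a constant $C_0$, independent of $k$, with
\[
\|\Phi(0)\|_m\le C_0\eps^2,\qquad\|\Phi'(f)\|\le C_0\big(\eps+\|f\|_m\big).
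\]
For small $\eps$, the map $\Phi$ is therefore $\frac12$-Lipschitz on the closed ball of radius $2C_0\eps^2$ and sends this ball to itself. Its fixed point $f$ gives $x=G_\eps f$ with
\[
\cF_k(x)=0,\qquad \|x\|_\eps\le Ck^{-1}.
\]
By Proposition \ref{prop:scal} the corresponding form $\omega\in\Omega_k$ is positive, and by \eqref{eq:F}
\begin{equation}\label{eq:final}
\Scal(\omega)=\mathrm{const}-2rk^{-1}H_\xi .
\end{equation}

To see that $\omega$ is smooth, write $\omega=k\omega_M+\omega_{h_0}+\ddb\varphi$, where
\[
\varphi=ku+\log\big(1+N(a)\big)+k^{-1}w\ \in\ L^2_{m+4}\subset C^{4,1/2}.
\]
In these terms $H_\xi=N(\xi)+\frac12V_\xi\varphi$, with $N$ formed from $h_0$. Suppose that $\varphi\in C^{l,1/2}$ for some $l\ge4$, and let $g$ be the matrix of $\omega$ in a chart. Equation \eqref{eq:final} is a linear elliptic equation for $\log\det g$, whose coefficients and right hand side lie in $C^{l-2,1/2}$. By Schauder theory, $\log\det g\in C^{l,1/2}$. Differentiating $\log\det g$ once gives an equation of the same kind for each first derivative of $\varphi$, so $\varphi\in C^{l+1,1/2}$. By induction $\varphi$ is smooth, and so $\omega$ is an extremal K\"ahler metric.

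Finally, write $\xi=\sum_i\xi_i\Id_{E_i}$, so that $\xi_i=\lambda_i+O(k^{-1})$. On $\mathbb P(E_i)\subset\PE$ the field $V_\xi$ vanishes and $H_\xi=\xi_i$. By \eqref{eq:final}, the values of $\Scal(\omega)$ on $\mathbb P(E_i)$ and on $\mathbb P(E_j)$ differ by
\[
2rk^{-1}(\lambda_j-\lambda_i)+O(k^{-2}).
\]
If $\mu(E_i)\ne\mu(E_j)$, this is non-zero for large $k$.
\end{proof}

\end{document}
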